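# ŠIDÁK-TYPE INEQUALITIES FOR SUMS OF GAUSSIAN ORDER STATISTICS

Claude

*Autonomous unpublished manuscript*

Consider approximating a centered real Gaussian vector by its $k$ largest coefficients in an orthonormal basis. Mallat and Zeitouni conjectured that the Karhunen–Loève basis minimizes the mean square error. For $k=1$ this follows from Šidák's inequality, whose literal extension to $k>1$ is false. We derive two corrected extensions, valid for every $k$ and every dimension. Both compare the dependent vector with an independent one whose variances are adjusted by terms of second order in the correlations. It follows that the conjecture holds up to the factor $(1+\sqrt\kappa)^2/(4\sqrt\kappa)$, where $\kappa$ is the condition number of either the covariance matrix or the correlation matrix of the coefficients. In contrast to the bounds of Litvak and Tikhomirov and of Gao, Ji and Liu, this factor tends to one as the dependence weakens. We also obtain exact optimality when squared errors are capped at four times the smallest eigenvalue. The full conjecture is not settled here.

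*Key words and phrases.* Karhunen–Loève basis, nonlinear approximation, order statistics, plank theorem, Šidák's inequality.

**1. Introduction.** The purpose of this paper is to compare sums of order statistics of dependent Gaussian variables with those of independent ones, by inequalities that are exact under independence.

For $y\in\mathbb R^n$, let $|y|_{[1]}\ge\cdots\ge|y|_{[n]}$ be the ordered absolute coordinates. Throughout, $g$ is a standard Gaussian vector in $\mathbb R^n$, and $ag=(a_1g_1,\dots,a_ng_n)$ for $a\in\mathbb R^n$. For a random vector $Y$ and $1\le k<n$, the *retained energy* and the *error* of the best $k$-term approximation are

$$
R_k(Y)=E\sum_{j\le k}|Y|_{[j]}^2,\qquad L_k(Y)=E\sum_{j>k}|Y|_{[j]}^2 .
$$

Suppose $Y\sim N(0,\Sigma)$, where $\Sigma$ has diagonal entries $\sigma_i^2$ and eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$. In the Karhunen–Loève basis, the same signal has coefficients distributed as $X=(\sqrt{\lambda_i}\,g_i)_{i\le n}$. Mallat and Zeitouni [9] conjectured that

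$$
L_k(X)\le L_k(Y),\qquad\text{or equivalently}\qquad R_k(Y)\le R_k(X). \tag{1}
$$

They observed that, because $(\sigma_i^2)$ is majorized by $(\lambda_i)$, the inequality of Marshall and Proschan [10] gives

$$
R_k(\sigma g)\le R_k(X)\qquad\text{and}\qquad L_k(X)\le L_k(\sigma g) \tag{2}
$$

for every $k$. It would therefore suffice to know that

$$
R_k(Y)\le R_k(\sigma g). \tag{3}
$$

For $k=1$, (3) follows from Šidák's inequality [11]. For $n=3$ and $k=2$ it is false, by an example of van Handel reported in [9].

Two general approximate versions of (1) are available. Litvak and Tikhomirov [8], building on [6], prove $L_k(X)\le CL_k(Y)$ with an unspecified absolute constant. Gao, Ji and Liu [5] prove $R_k(Y)\le\gamma_k^{-1}R_k(X)$, where $\gamma_k=1-e^{-k}k^k/k!$, along with a refinement for finite rank. Both arguments use only the marginal laws of the $Y_i$, so their constants do not approach one when the coordinates are nearly independent. As pointed out in [5], further progress is likely to require the joint Gaussian dependence.

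Here we use that dependence to obtain valid forms of (3). We fall short of proving (1) itself. What we prove is (1) up to explicit factors that differ from one only at second order in the correlations, and (1) exactly for a capped loss.

In Section 2 we give two inequalities for the number of coordinates exceeding given thresholds. They are applied to sums of order statistics in Section 3 and to the Karhunen–Loève basis in Section 4. Section 5 compares the results and methods with earlier work. The proofs are in the Appendix.

**2. Basic results for exceedances.** For thresholds $t=(t_1,\dots,t_n)\in(0,\infty)^n$, let

$$
S(y,t)=\{i:|y_i|>t_i\},\qquad N(y,t)=|S(y,t)|.
$$

We are mainly interested in $\min(N,k)$ and $(N-k)_+$, but a more general statement costs nothing. Fix vectors $u_1,\dots,u_n\in\mathbb C^k$, and for $S\subset\{1,\dots,n\}$ put

$$
\rho(S)=\dim\operatorname{span}\{u_i:i\in S\},\qquad \nu(S)=|S|-\rho(S).
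$$

Both functions are nondecreasing in $S$. If $u_i=(1,i,\dots,i^{k-1})$, then $\rho(S)=\min(|S|,k)$ and $\nu(S)=(|S|-k)_+$. Other choices describe constraints on which coordinates may be retained together, such as separate budgets for separate groups.

2.1. *A lower bound.* The first result reduces the variances. It permits a singular covariance matrix and an arbitrary mean.

THEOREM 2.1. *Let $Y=\mu+DAg$, where $\mu\in\mathbb R^n$, $D$ is diagonal with positive entries, and $A$ is symmetric positive semidefinite. Put $a_i=D_{ii}A_{ii}$. Then, for all $t$,*

$$
E\,\nu(S(Y,t))\ge E\,\nu(S(ag,t)).
$$

*In particular, $E(N(Y,t)-k)_+\ge E(N(ag,t)-k)_+$ for every $k$.*

Every Gaussian vector has such a representation for every $D$, with $A=(D^{-1}\Sigma D^{-1})^{1/2}$. The choice $D=I$ gives $a_i=(\Sigma^{1/2})_{ii}$.

2.2. *An upper bound.* The second result increases the variances.

THEOREM 2.2. *Let $Y\sim N(0,\Sigma)$ with $\Sigma$ positive definite. Put*

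$$
h_i^2=\operatorname{Var}(Y_i\mid Y_1,\dots,Y_{i-1}),\qquad b_i=\sigma_i^2/h_i .
$$

*Then, for all $t$,*

$$
E\,\rho(S(Y,t))\le E\,\rho(S(bg,t)).
$$

*In particular, $E\min(N(Y,t),k)\le E\min(N(bg,t),k)$ for every $k$.*

REMARK 2.1. Always $a_i\le\sigma_i\le b_i$, with equality when $\Sigma$ is diagonal. Some adjustment of the variances is necessary in both theorems, since either statement with $\sigma$ in place of $a$ or $b$ would imply (3). The coordinates may be ordered in any way before Theorem 2.2 is applied.

**3. Results for sums of order statistics.** Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\varphi(0)=0$. Define

$$
R_k^\varphi(Y)=E\sum_{j\le k}\varphi(|Y|_{[j]}),\qquad L_k^\varphi(Y)=E\sum_{j>k}\varphi(|Y|_{[j]}).
$$

THEOREM 3.1. (i) *In the setting of Theorem 2.1, $L_k^\varphi(Y)\ge L_k^\varphi(ag)$.*

(ii) *In the setting of Theorem 2.2, $R_k^\varphi(Y)\le R_k^\varphi(bg)$.*

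To express the adjustment as a single factor, let

$$
K(x)=\frac{(1+x)^2}{4x}=1+\frac{(x-1)^2}{4x}.
$$

COROLLARY 3.1. *Let $Y\sim N(0,\Sigma)$ with $\Sigma$ positive definite. Let $\kappa$ be the condition number of $D^{-1}\Sigma D^{-1}$, for any positive diagonal $D$. If $\varphi(x)=x^p$ with $p>0$, then*

$$
L_k^\varphi(\sigma g)\le K(\sqrt\kappa)^{p/2}L_k^\varphi(Y),\qquad
R_k^\varphi(Y)\le K(\kappa)^{p/2}R_k^\varphi(\sigma g).
$$

In particular, $\kappa$ may be the condition number of the correlation matrix, which leaves the variances unrestricted.

**4. Results for the Karhunen–Loève basis.** In this section $Y\sim N(0,\Sigma)$, and $X$ is as in Section 1.

4.1. *Squared error.* Combining Section 3 with (2) gives the following.

THEOREM 4.1. *Let $1\le k<n$.*

(i) *If $\Sigma$ is positive definite, then, with $a$, $h$ and $\kappa$ as above (using the same $D$ for $a$ and $\kappa$),*

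$$
\frac{L_k(X)}{L_k(Y)}\le\max_i\frac{\sigma_i^2}{a_i^2}\le K(\sqrt\kappa),\qquad
\frac{R_k(Y)}{R_k(X)}\le\max_i\frac{\sigma_i^2}{h_i^2}\le K(\kappa).
$$

(ii) *For every positive semidefinite $\Sigma$,*

$$
L_k(X)\le L_k(Y)+\sum_{i\ne j}(\Sigma^{1/2})_{ij}^2 .
$$

Taking $D=I$ in (i) gives $\kappa=\lambda_1/\lambda_n$, which does not depend on the basis. Thus the Karhunen–Loève error exceeds the best error over all orthonormal bases by a factor of at most $1.031$ when $\lambda_1/\lambda_n\le2$, and at most $1.37$ when $\lambda_1/\lambda_n\le10$. This holds for every $n$ and $k$.

The middle terms in (i) can remain small when $\kappa$ is unbounded.

EXAMPLE 4.1 (*Stationary correlations*). Suppose $(Y_i/\sigma_i)$ is a segment of a stationary sequence with spectral density $f$. Here $\int f=1$, and integrals are taken against normalized Lebesgue measure on the circle. Take $D=\operatorname{diag}(\sigma)$.

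The correlation matrix is a compression of multiplication by $f$, so operator concavity of the square root gives $a_i/\sigma_i\ge\int\sqrt f$. The Kolmogorov–Szegő prediction formula gives $h_i^2/\sigma_i^2\ge\exp\int\log f$. The two ratios in (i) are therefore at most

$$
\Big(\int\sqrt f\Big)^{-2}\qquad\text{and}\qquad\exp\Big(-\int\log f\Big),
$$

whatever the values of $n$, $k$ and $\sigma$. For the long-memory density $f(\omega)\propto|1-e^{i\omega}|^{-1/2}$, these bounds are about $1.11$ and $1.18$.

4.2. *Capped squared error.* For a capped loss no factor is needed, however large the condition number.

THEOREM 4.2. *Let $\varphi(x)=\min(x^2,c)$ with $0<c\le4\lambda_n$. Then, for every $1\le k<n$,*

$$
L_k^\varphi(X)\le L_k^\varphi(Y).
$$

*Consequently, for the uncapped squared error,*

$$
L_k(X)-L_k(Y)\le E\sum_{j>k}\big(|X|_{[j]}^2-4\lambda_n\big)_+ . \tag{4}
$$

The right-hand side of (4) depends only on the spectrum. It involves only those discarded Karhunen–Loève coefficients that exceed twice the smallest standard deviation.

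**5. Comparison with related results.** The bounds of [5] and [8] are uniform in $\Sigma$, and Theorem 4.1 does not replace them under very strong dependence. Under moderate dependence it can be considerably sharper. For example, $\gamma_2^{-1}\approx1.37$ and $\gamma_{10}^{-1}\approx1.14$, whereas $K(1.5)<1.042$ for every $k$. Moreover, a multiplicative bound on $R_k$ gives no multiplicative bound on $L_k$, which may be a tiny fraction of the total variance. For $L_k$, Theorem 4.1 replaces the constant of [8] by $1+O((\kappa-1)^2)$ as $\kappa\to1$, uniformly in $n$ and $k$.

Likewise, Theorem 1.2 of [8] gives the first inequality of Corollary 3.1 with a constant $6(Cp)^p$. That result allows any joint law with Gaussian marginals. Ours requires joint normality, and in return it is exact under independence and, in the form of Theorem 3.1, applies to every increasing loss. For $k=1$, Šidák's inequality is stronger than Theorem 2.2.

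Three ideas in the proofs come from elsewhere. Comparing a quadratic form at points that differ in one coordinate is the mechanism of Bang's lemma [2]; see also Ball [1]. Counting the predecessors of each point under an arbitrary total order is in the spirit of Kalai [7]. Selecting linearly independent product functions one coordinate at a time follows the construction of standard monomials in [4]. In the proof of Theorem 2.2 this selection produces the Gram–Schmidt box familiar from Babai [3].

**6. Concluding remarks.** We have shown that (3), although false, becomes true after a second-order adjustment of the variances. The adjustment is downward for the discarded coordinates and upward for the retained ones. The gain from majorization in (2) is also of second order. Theorem 4.2 identifies a case in which this gain pays for the adjustment in full. We do not know how to make it do so for squared error with arbitrary $\Sigma$ and $k$, so (1) remains open.

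## APPENDIX: PROOFS

Both theorems of Section 2 rest on a dimension count. Write $\bar\rho=k-\rho$.

LEMMA A.1. *Let $\mathcal E$ be a finite, totally ordered set with equivalence relations $\sim_1,\dots,\sim_n$. For $x\in\mathcal E$, let*

$$
P(x)=\{i:\text{ some }x'\text{ preceding }x\text{ satisfies }x'\sim_ix\}.
$$

*Let $f_\alpha$, $\alpha\in\mathcal A$, be linearly independent complex functions on $\mathcal E$. Let $T_\alpha\subset\{1,\dots,n\}$ be such that $f_\alpha$ is constant on the classes of $\sim_i$ whenever $i\notin T_\alpha$. Then*

$$
\sum_{x\in\mathcal E}\bar\rho(P(x))\ge\sum_{\alpha\in\mathcal A}\bar\rho(T_\alpha).
$$

PROOF. For $S\subset\{1,\dots,n\}$, the space $W_S=\{w\in\mathbb C^k:u_i^\top w=0\text{ for all }i\in S\}$ has dimension $\bar\rho(S)$. Let $\mathcal K$ be the space of maps $F:\mathcal E\to\mathbb C^k$ such that, for every $i$, the function $u_i^\top F$ is constant on the classes of $\sim_i$.

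If $w\in W_{T_\alpha}$, then $f_\alpha w\in\mathcal K$. Since the $f_\alpha$ are linearly independent, the subspaces $f_\alpha W_{T_\alpha}$ form a direct sum. Hence $\dim\mathcal K\ge\sum_\alpha\bar\rho(T_\alpha)$.

Now list $\mathcal E$ in order as $x_1,\dots,x_M$. Let $\mathcal K_m$ consist of the $F\in\mathcal K$ that vanish at $x_1,\dots,x_{m-1}$, so that $\mathcal K_1=\mathcal K$ and $\mathcal K_{M+1}=\{0\}$. If $F\in\mathcal K_m$ and $i\in P(x_m)$, then $u_i^\top F(x_m)$ equals the value of $u_i^\top F$ at an earlier point, which is zero. Evaluation at $x_m$ therefore maps $\mathcal K_m$ into $W_{P(x_m)}$, with kernel $\mathcal K_{m+1}$. Summing over $m$ gives $\dim\mathcal K\le\sum_m\bar\rho(P(x_m))$. □

PROOF OF THEOREM 2.1. By rescaling $\mu$ and $t$, assume $D=I$. If $A_{ii}=0$, then row and column $i$ of $A$ vanish and $i\notin S(ag,t)$. Since $\nu$ is nondecreasing, such coordinates can be deleted. So assume all $a_i>0$, and put

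$$
\theta_i=t_i/a_i,\qquad y(x)=\mu+Ax,\qquad Q(x)=x^\top Ax+2\mu^\top x.
$$

Fix $r>0$ and $z\in\prod_i(-\theta_i,\theta_i)$, and let

$$
\mathcal E=\Big\{x\in\prod_i(z_i+2\theta_i\mathbb Z):\|x\|\le r\Big\}.
$$

Order $\mathcal E$ by increasing $Q$, breaking ties arbitrarily. Let $x\sim_ix'$ if the two points agree outside coordinate $i$. For an integer $m$, symmetry of $A$ gives

$$
Q(x+2m\theta_ie_i)-Q(x)=4\theta_i\big(m\,y_i(x)+m^2t_i\big). \tag{5}
$$

This is positive for all $m\ne0$ when $|y_i(x)|<t_i$. Hence

$$
P(x)\subset\{i:|y_i(x)|\ge t_i\}. \tag{6}
$$

Number the points of $z_i+2\theta_i\mathbb Z$ by $0,1,2,\dots$ in order of increasing absolute value, breaking ties arbitrarily. Let $\alpha(x)$ be the vector of the numbers assigned to the coordinates of $x$. The set $\mathcal A=\alpha(\mathcal E)$ is closed under decreasing a positive coordinate. Also, $\alpha_i(x)>0$ if and only if $|x_i|>\theta_i$, that is, $i\in S(ax,t)$.

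For $\alpha\in\mathcal A$, let $f_\alpha(x)$ be the indicator that $\alpha(x)\ge\alpha$ coordinatewise, and let $T_\alpha=\{i:\alpha_i>0\}$. These functions form a triangular system and so are linearly independent. Moreover, $f_\alpha$ does not depend on $x_i$ when $i\notin T_\alpha$. Since $|\mathcal A|=|\mathcal E|$, Lemma A.1 yields

$$
\sum_{x\in\mathcal E}\rho(P(x))\le\sum_{x\in\mathcal E}\rho(S(ax,t)).
$$

Each class of $\sim_i$ has exactly one first point and exactly one point with $\alpha_i=0$. Therefore $\sum_x|P(x)|=\sum_x|S(ax,t)|$. Subtracting, and using (6) and the monotonicity of $\nu$, we obtain

$$
\sum_{x\in\mathcal E}\nu(\{i:|y_i(x)|\ge t_i\})\ge\sum_{x\in\mathcal E}\nu(S(ax,t)).
$$

Integrate over $z$. The sets $\{|y_i(x)|=t_i\}$ are Lebesgue null, so

$$
\int_{\|x\|\le r}\nu(S(y(x),t))\,dx\ge\int_{\|x\|\le r}\nu(S(ax,t))\,dx .
$$

Finally, integrate against $(2\pi)^{-n/2}re^{-r^2/2}\,dr$ and use $\int_s^\infty re^{-r^2/2}\,dr=e^{-s^2/2}$. □

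For the next lemma, fix an integer $q\ge1$ and a primitive $q$th root of unity $\zeta$. Write each integer $j\ge0$ as $j=\ell q+m$ with $0\le m<q$, and define

$$
\beta_j(z)=z^\ell\zeta^{mz},\qquad z\in\mathbb Z,
$$

with $0^0=1$. Note that $\beta_j$ has period $q$ when $j<q$.

LEMMA A.2. *Let $Q(z)=\sum_{i=1}^nc_i^2\big(z_i+\ell_i(z_{i+1},\dots,z_n)\big)^2$, where the $c_i$ are positive and the $\ell_i$ are real linear forms. For $r\ge0$, the functions $\prod_i\beta_{j_i}(z_i)$ whose indices satisfy*

$$
\sum_ic_i^2(j_i+1)^2/4\le r^2 \tag{7}
$$

*are linearly independent on $\{z\in\mathbb Z^n:Q(z)\le r^2\}$.*

PROOF. The functions $\beta_0,\dots,\beta_J$ form the standard basis of solutions of a linear recurrence of order $J+1$ with nonzero characteristic roots. A linear combination of them that vanishes at $J+1$ consecutive integers therefore has all coefficients zero.

We use induction on $n$. Suppose a nontrivial combination of the stated functions vanishes on the stated set. Write it as $\sum_{j\le J}\beta_j(z_1)G_j(z')$, where $z'=(z_2,\dots,z_n)$ and $J$ is the largest first index that carries a nonzero coefficient. Put $r_1^2=r^2-c_1^2(J+1)^2/4\ge0$, and let $Q_1(z')$ be the sum of the terms of $Q$ with $i\ge2$.

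If $Q_1(z')\le r_1^2$, then $Q(z_1,z')\le r^2$ for all $z_1$ in a closed interval of length $J+1$. Such an interval contains $J+1$ consecutive integers, so $G_J(z')=0$. For $n=1$ this is impossible, because $G_J$ is a nonzero constant. For $n>1$, $G_J$ is a nontrivial combination of products whose indices satisfy (7) in the last $n-1$ variables with radius $r_1$. This contradicts the induction hypothesis. □

PROOF OF THEOREM 2.2. We may write $Y=\Sigma\xi$ with $\xi\sim N(0,\Sigma^{-1})$. Put $\theta_i=t_i/\sigma_i^2$. Fix $r>0$ and an integer $q\ge1$. For $z\in\mathbb Z^n$, let $x(z)=(2\theta_iz_i/q)_{i\le n}$, and set

$$
Q(z)=x(z)^\top\Sigma\,x(z),\qquad\mathcal E=\{z\in\mathbb Z^n:Q(z)\le r^2\}.
$$

Order $\mathcal E$ by increasing $Q$, breaking ties arbitrarily. Let $z\sim_iz'$ if $z-z'\in q\mathbb Ze_i$.

Write $y=\Sigma x(z)$. As in (5),

$$
Q\big(z-q\operatorname{sgn}(y_i)e_i\big)-Q(z)=4\theta_i(t_i-|y_i|)\qquad(y_i\neq0).
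$$

If $|y_i|>t_i$, the shifted point has a smaller value of $Q$. It therefore belongs to $\mathcal E$ and precedes $z$. Hence

$$
S(\Sigma x(z),t)\subset P(z). \tag{8}
$$

The lower triangular Cholesky factor of $\Sigma$ has diagonal entries $h_i$. Thus $Q$ has the form required in Lemma A.2, with $c_i=2h_i\theta_i/q$. For an index vector $j$ with nonnegative integer entries, put $v_i(j)=h_i\theta_i(j_i+1)/q$. Condition (7) then reads $\|v(j)\|\le r$.

The function $\prod_i\beta_{j_i}(z_i)$ is constant on the classes of $\sim_i$ unless $i\in T_j=\{i:j_i\ge q\}$. Since $b_ih_i\theta_i=t_i$, we have $T_j=S(bv(j),t)$. Lemmas A.1 and A.2, together with (8), give

$$
\sum_{z:\,Q(z)\le r^2}\bar\rho\big(S(\Sigma x(z),t)\big)\ \ge\sum_{j:\,\|v(j)\|\le r}\bar\rho\big(S(bv(j),t)\big).
$$

Multiply both sides by $\prod_i(2h_i\theta_i/q)$ and let $q\to\infty$. Each side is a Riemann sum of a bounded, compactly supported function that is continuous outside a null set. The cells have volume $\prod_i(2\theta_i/q)$ on the left and $\prod_i(h_i\theta_i/q)$ on the right, where they fill one of the $2^n$ orthants. Since $\prod_ih_i=\sqrt{\det\Sigma}$, we obtain

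$$
\sqrt{\det\Sigma}\int_{x^\top\Sigma x\le r^2}\bar\rho(S(\Sigma x,t))\,dx\ \ge\int_{\|v\|\le r}\bar\rho(S(bv,t))\,dv .
$$

Integrating against $(2\pi)^{-n/2}re^{-r^2/2}\,dr$ gives $E\bar\rho(S(Y,t))\ge E\bar\rho(S(bg,t))$, which is the claim. □

PROOF OF THEOREM 3.1. With $N_s(y)=\#\{i:|y_i|>s\}$,

$$
\sum_{j\le k}\varphi(|y|_{[j]})=\int_0^\infty\min(N_s(y),k)\,d\varphi(s),\qquad
\sum_{j>k}\varphi(|y|_{[j]})=\int_0^\infty(N_s(y)-k)_+\,d\varphi(s).
$$

Take expectations and apply Theorems 2.1 and 2.2 with $t=(s,\dots,s)$. □

PROOF OF COROLLARY 3.1. We recall the Kantorovich inequalities. If a random variable $V$ takes values in $[m,M]$ with $m>0$, then $(V-m)(M-V)\ge0$. Taking expectations, before and after dividing by $V$, gives

$$
EV^2+mM\le(m+M)EV,\qquad EV+mM\,EV^{-1}\le m+M.
$$

By the arithmetic–geometric mean inequality,

$$
EV^2\le K(M/m)(EV)^2,\qquad EV\cdot EV^{-1}\le K(M/m).
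$$

Let $B=D^{-1}\Sigma D^{-1}$. Apply the first bound to the spectral measure of $A=B^{1/2}$ at $e_i$, and the second to that of $B$. Since $h_i^2\ge1/(\Sigma^{-1})_{ii}$, we get

$$
\frac{\sigma_i^2}{a_i^2}=\frac{B_{ii}}{A_{ii}^2}\le K(\sqrt\kappa),\qquad
\frac{b_i^2}{\sigma_i^2}=\frac{\sigma_i^2}{h_i^2}\le B_{ii}(B^{-1})_{ii}\le K(\kappa). \tag{9}
$$

The sums defining $L_k^\varphi$ and $R_k^\varphi$ are nondecreasing in each absolute coordinate and homogeneous of degree $p$. The result follows from (9) and Theorem 3.1. □

PROOF OF THEOREM 4.1. By (2), monotonicity, homogeneity and Theorem 3.1,

$$
L_k(X)\le L_k(\sigma g)\le\max_i\frac{\sigma_i^2}{a_i^2}\,L_k(ag)\le\max_i\frac{\sigma_i^2}{a_i^2}\,L_k(Y),
$$

$$
R_k(Y)\le R_k(bg)\le\max_i\frac{\sigma_i^2}{h_i^2}\,R_k(\sigma g)\le\max_i\frac{\sigma_i^2}{h_i^2}\,R_k(X).
$$

Together with (9), this proves (i).

For (ii), take $a_i=(\Sigma^{1/2})_{ii}\le\sigma_i$. Then $R_k(ag)\le R_k(\sigma g)\le R_k(X)$, and so

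$$
L_k(Y)\ge L_k(ag)=\sum_ia_i^2-R_k(ag)\ge\sum_ia_i^2-\operatorname{tr}\Sigma+L_k(X).
$$

Finally, $\operatorname{tr}\Sigma-\sum_ia_i^2=\sum_{i\ne j}(\Sigma^{1/2})_{ij}^2$. □

PROOF OF THEOREM 4.2. Let $\Psi(s)=L_k^\varphi(sg)$ for $s\in[\sqrt{\lambda_n},\infty)^n$. The diagonal $a$ of $\Sigma^{1/2}$ lies in this set and is majorized by $(\sqrt{\lambda_i})$. By Theorem 3.1(i), $L_k^\varphi(Y)\ge\Psi(a)$. It therefore suffices to show that the symmetric function $\Psi$ is Schur-concave on this set.

Let $U_i$ be the minimum of $c$ and the $k$th largest of the numbers $s_l^2g_l^2$, $l\ne i$. Up to a term that does not involve $s_ig_i$, the sum inside the expectation defining $\Psi$ equals $\min(s_i^2g_i^2,U_i)$. Let $F_3$ and $f_3$ be the distribution function and density of $\chi^2_3$. Since $E[g_i^2\mathbf 1\{g_i^2<x\}]=F_3(x)$, the function $\Psi$ is continuously differentiable with

$$
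\partial_i\Psi(s)=2s_i\,EF_3(U_i/s_i^2).
$$

We claim that, for $0\le u\le c$, the function $w\mapsto wF_3(u/w^2)$ is nonincreasing on $[\sqrt{\lambda_n},\infty)$. Its derivative is $-\eta(u/w^2)$, where $\eta(x)=2xf_3(x)-F_3(x)$ and $u/w^2\le4$. Now $\eta(0)=0$ and $\eta'(x)=(2-x)f_3(x)$, so $\eta$ first increases and then decreases. Moreover,

$$
\eta(4)=\frac{20e^{-2}}{\sqrt{2\pi}}-P\{|g_1|\le2\}>1.07-1>0 .
$$

Thus $\eta\ge0$ on $[0,4]$, which proves the claim.

Suppose $s_i\ge s_j$. Exchanging $g_i$ and $g_j$ shows that $U_i$ is stochastically no larger than $U_j$. Hence

$$
\partial_i\Psi(s)\le2s_i\,EF_3(U_j/s_i^2)\le2s_j\,EF_3(U_j/s_j^2)=\partial_j\Psi(s).
$$

By the Schur–Ostrowski criterion, $\Psi$ is Schur-concave.

For (4), take $c=4\lambda_n$, and use $L_k(Y)\ge L_k^\varphi(Y)\ge L_k^\varphi(X)$ together with $x^2-\varphi(x)=(x^2-c)_+$. □
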